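\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\xrightarrow{\,\sim\,}}

\begin{document}

\title{The FRT realization of quantum groups for all types and all modules}
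\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quantum group of any finite or affine type, exceptional and twisted types included, is recovered by the FRT construction from the $R$-matrix of any nontrivial finite-dimensional weight module. This holds for any number of parameters and for every $q$ that is not a root of unity. It follows from general theorems on quantum groups attached to a bicharacter, which also apply to Kac--Moody algebras, to quantum supergroups, and to De Concini--Kac forms at roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}\

A module $V$ over a quantum group $U=U_q(\fg)$ yields a solution $R$ of the Yang--Baxter equation. In the opposite direction, Faddeev, Reshetikhin and Takhtajan~\cite{FRT} attached to $R$ a Hopf algebra $U(R)$, generated by the entries of two triangular matrices $L^\pm$ that obey
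\begin{equation}\label{eq:RLL}
 RL^\pm_1L^\pm_2=L^\pm_2L^\pm_1R,\qquad RL^+_1L^-_2=L^-_2L^+_1R.
\end{equation}
The affine version~\cite{RS} involves a spectral parameter and a central charge. Evaluating one leg of the universal $R$-matrix on $V$ solves~\eqref{eq:RLL} inside $U$, cf.~\cite{FR}, and so gives a map $p\colon U(R)\to U$. To have an \emph{FRT realization} of $U$ is to know the kernel of $p$.

\medskip
For vector representations this kernel has been found one family at a time, starting from an explicit formula for $R$. Affine type $A$ is due to Ding and Frenkel~\cite{DF}, and affine types $B,C,D$ to~\cite{HM,JLM1,JLM2}. See also~\cite{LP} for related work in twisted classical types and~\cite{S} for finite type $G_2$. Martin and Tsymbaliuk~\cite{MT} used bicharacter twists to carry the finite and affine theorems in types $A,B,C,D$ over to two-parameter quantum groups with transcendental parameters. In the super setting, finite orthosymplectic types are treated in~\cite{HT1} and affine type $A$ in~\cite{XLZ}, while~\cite{HT2} establishes a rank reduction in affine orthosymplectic types.

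Results uniform in $\fg$ and $V$ are known for Yangians, by Drinfeld~\cite{D} and Wendlandt~\cite{W}, and for finite types over $\BC[[\hbar]]$, by Gautam, Rupert and Wendlandt~\cite{GRW}. The proofs in~\cite{W,GRW} pass to the classical limit. The paper~\cite{GRW} asks for versions for rational and integral forms. It also announces a sequel on quantum loop algebras, which we have not seen.

\medskip
In this paper we find the kernel of $p$ using neither a formula for $R$ nor a classical limit. Let $U$ be the Cartan-doubled multiparameter quantum group of a symmetrizable Kac--Moody algebra, with $q$ not a root of unity. Let $V$ be any nontrivial weight module with finite-dimensional weight spaces. Our main result, Theorem~\ref{thm:cartan}, is an explicit isomorphism
\begin{equation}\label{eq:main}
 U(R)\iso U\otimes_\chi Z,
\end{equation}
where $Z$ is a free skew-commutative algebra read off from the endomorphisms of $V$. One more matrix relation, written in terms of $L^\pm$ alone, cuts $U(R)$ down to the Hopf algebra $U$. The method gives the following:
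\begin{itemize}[leftmargin=0.7cm]
\item[--] In every finite type, $U(R)\simeq U$ for every nontrivial finite-dimensional weight module.
\item[--] In every affine type, twisted or not, and for every nontrivial finite-dimensional weight module $W$, the algebra $U(R(z))$ is the tensor product of $U$ with a central polynomial algebra. For simple $W$, the kernel of $p$ is generated by two central series. In particular, the FRT realizations of $U_{r,s}(\fg)$ and $U_{r,s}(\widehat\fg)$ from~\cite{MT} extend to all $\fg$ and all modules.
\item[--] The isomorphism~\eqref{eq:main} holds for quantum supergroups of basic classical type with any Dynkin diagram, and for their affinizations when the dual Coxeter number $h^\vee$ is nonzero (Theorem~\ref{thm:super}).
\item[--] It also holds for De Concini--Kac forms of finite type at odd roots of unity of order at least $7$, prime to $3$ in type $G_2$ (Theorem~\ref{thm:root}).
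\item[--] For the Drinfeld double of \emph{any} Nichols algebra of diagonal type, the kernel of $p$ is generated by skew-central elements (Theorem~\ref{thm:central}). In this generality~\eqref{eq:main} is false (Remark~\ref{rem:sharp}).
\end{itemize}
These results have two limits. For affine superalgebras with $h^\vee=0$, and for affine types at roots of unity, we obtain only the last statement and do not identify the central elements. Also, our isomorphisms are written in Chevalley generators: we reach the new Drinfeld realization through~\cite[\S7.3]{MT} and derive no closed formulas for the currents.

The main new step is Proposition~\ref{prop:key}, where the two sides of an RLL relation turn out to be triangular in opposite directions, hence diagonal. The factorization of $L^\pm$ that underlies~\eqref{eq:main} is modelled on~\cite{W,GRW}. The use of the square of the antipode to remove the center goes back to~\cite{D}, and the bigrading is the one used in~\cite{MT}.

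\subsection{Outline}\

\noindent The paper is organized as follows:
\begin{itemize}[leftmargin=0.5cm]
\item[$\bullet$] In Section~\ref{sec:notation}, we introduce the quantum groups of a bicharacter and their $L$-operators (Proposition~\ref{prop:L}).
\item[$\bullet$] In Section~\ref{sec:FRT}, we define $U(R)$, find Chevalley generators in it (Proposition~\ref{prop:chevalley}), and show that $p$ is a skew-central extension (Theorem~\ref{thm:central}).
\item[$\bullet$] In Section~\ref{sec:iso}, we split this extension (Theorem~\ref{thm:split}) and give the relation that removes the center (Theorem~\ref{thm:reduced}).
\item[$\bullet$] In Section~\ref{sec:types}, we specialize to Kac--Moody types, supergroups and roots of unity, and compare our conventions with those of~\cite{MT}.
\end{itemize}

\section{Notations and definitions}\label{sec:notation}

In this Section, we set up the quantum groups attached to a bicharacter, their weight modules, and the matrices obtained from the universal $R$-matrix.

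\subsection{Quantum groups of a bicharacter}\

Let $\BK$ be an algebraically closed field of characteristic zero. Fix an abelian group $P$, a finite linearly independent family $\{\alpha_i\}_{i\in I}$ in $P$, and a bicharacter $\chi\colon P\times P\to\BK^\times$. Put $Q=\bigoplus_i\BZ\alpha_i$ and $Q^+=\bigoplus_i\BZ_{\ge0}\alpha_i$. The \emph{height} of $\pm\sum m_i\alpha_i\in\pm Q^+$ is $\sum m_i$. The letters $a,b$ denote signs. We call $\beta\in P$ \textbf{null} if
\[
 \chi(\beta,\lambda)\chi(\lambda,\beta)=1\qquad\text{for all }\lambda\in P .
\]

Let $\hU$ be the algebra generated by $e_i$ of weight $\alpha_i$, $f_i$ of weight $-\alpha_i$, and $\omega^\pm_\lambda$ $(\lambda\in P)$ of weight $0$. The relations are $\omega^\pm_0=1$, $\omega^\pm_{\lambda+\mu}=\omega^\pm_\lambda\omega^\pm_\mu$, and, with $\omega^\pm_i=\omega^\pm_{\alpha_i}$,
\begin{gather}
 \omega^+_\lambda x=\chi(\lambda,\beta)\,x\omega^+_\lambda,\qquad
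 \omega^-_\lambda x=\chi(\beta,\lambda)^{-1}x\omega^-_\lambda\qquad\text{for $x$ of weight $\beta$},\label{eq:weights}\\
 [e_i,f_j]=\delta_{ij}(\omega^-_i-\omega^+_i).\label{eq:ef}
\end{gather}
It is a Hopf algebra, with $\omega^\pm_\lambda$ grouplike and
\[
 \Delta(e_i)=e_i\otimes1+\omega^+_i\otimes e_i,\qquad \Delta(f_i)=1\otimes f_i+f_i\otimes\omega^-_i .
\]
As in~\cite{MT}, it is bigraded by $\deg e_i=(\alpha_i,0)$, $\deg f_i=(0,-\alpha_i)$, $\deg\omega^\pm_\lambda=(\lambda,-\lambda)$. An element of bidegree $(\mu,\nu)$ has weight $\mu+\nu$, and
\begin{equation}\label{eq:bigraded}
 \Delta(\hU_{\mu,\nu})\subset\sum_{\eta}\hU_{\mu,\eta}\otimes\hU_{-\eta,\nu}.
\end{equation}
Let $\hU^+$ and $\hU^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. For $\beta\in Q^+$, an element $x$ of weight $\beta$ is \emph{$+$-primitive} if $\Delta(x)=x\otimes1+\omega^+_\beta\otimes x$. An element $x$ of weight $-\beta$ is \emph{$-$-primitive} if $\Delta(x)=1\otimes x+x\otimes\omega^-_\beta$.

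\begin{definition}\label{def:qg}
A \textbf{quantum group of type $\chi$} is the quotient $U$ of $\hU$ by a finite or infinite sequence $x_1,x_2,\ldots$, where each $x_k$ is a homogeneous element of $\hU^\pm$ of height at least $2$ that is $\pm$-primitive in $\hU/(x_1,\ldots,x_{k-1})$. We say that $U$ has \textbf{no null relations} if the sequence can be chosen so that no $x_k$ has null weight.
\end{definition}

The main example is the quotient $U_\chi$ of $\hU$ by the two radicals of the Hopf pairing $\hU^-\times\hU^+\to\BK$ with $(f_i,e_j)=\delta_{ij}$. It is the Drinfeld double of a bosonized Nichols algebra of diagonal type, see~\cite[\S2]{AY}. The radicals generate Hopf ideals of the two Borel subalgebras, so homogeneous bases of the radicals, ordered by height, form a sequence as above.

Let $\rho$ be the character of $Q$ with $\rho(\alpha_i)=\chi(\alpha_i,\alpha_i)$. On a $Q$-graded Hopf algebra, let $\sigma$ be the automorphism that multiplies elements of weight $\beta$ by $\rho(\beta)^{-1}$. A check on generators gives $S^2=\sigma$ in $\hU$. We call $\chi$ \textbf{non-critical} if
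\[
 \rho(\beta)\ne\chi(\beta,\beta)\qquad\text{for every null }\beta\in Q^+\setminus\{0\}.
\]
The next lemma is a counterpart of the Casimir argument of~\cite{GK}.

\begin{lemma}\label{lem:noncritical}
Suppose that $\chi$ is non-critical.

\noindent(a) Let $H$ be a $Q$-graded Hopf algebra with $S^2=\sigma$ that contains grouplike elements $\omega^\pm_\lambda$ satisfying~\eqref{eq:weights}. Then every $\pm$-primitive element of $H$ of nonzero null weight vanishes.

\noindent(b) Every quantum group of type $\chi$ has no null relations.
\end{lemma}

\begin{proof}
If $x$ is $\pm$-primitive of weight $\pm\beta$, then $S^2(x)=\omega^\pm_{\mp\beta}\,x\,\omega^\pm_{\pm\beta}=\chi(\beta,\beta)^{\mp1}x$, while $\sigma(x)=\rho(\beta)^{\mp1}x$. This gives (a). By (a), any $x_k$ of null weight is already zero in $\hU/(x_1,\ldots,x_{k-1})$ and can be discarded.
\end{proof}

\subsection{Modules and $L$-operators}\

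Let $U$ be a quantum group of type $\chi$. A \emph{weight module} is a $P$-graded $U$-module $V=\bigoplus V_\lambda$ with $\dim V_\lambda<\infty$, such that $\omega^+_\mu$ and $\omega^-_\mu$ act on $V_\lambda$ by $\chi(\mu,\lambda)$ and $\chi(\lambda,\mu)^{-1}$. We denote the action by $\pi$. Throughout the paper we assume:
\begin{equation}\label{eq:A}
 \text{the weights of $V$ generate $P$, and no $\alpha_i$ is null.}
\end{equation}
Then $\pi(\omega^+_\beta)=\pi(\omega^-_\beta)$ exactly when $\beta$ is null. By~\eqref{eq:ef}, all $\pi(e_i)$ and $\pi(f_i)$ are nonzero.

An operator $X$ on $V$ of null degree $\gamma$ is \textbf{transparent} if
\begin{equation}\label{eq:transparent}
 X\pi(x)=\chi(\gamma,\mu)\,\pi(x)X\qquad\text{for all }x\in U_{\mu,\nu}.
\end{equation}
This is automatic for $x=\omega^\pm_\lambda$, so only $e_i$ and $f_i$ need checking. When $\chi(\gamma,\cdot)=1$, it says that $X$ is a module endomorphism. To treat the finite and affine cases together, we fix a null $\delta\in Q^+$ and an invertible transparent operator $z$ of degree $-\delta$, the \emph{spectral parameter}. The case without spectral parameter is $\delta=0$, $z=1$.

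Fix a basis of weight vectors of $V$, and write $|u|$ for the weight of a basis vector $u$. For a matrix $X=(X_{uv})$ over an algebra $A$, its component $X_\gamma$ of degree $\gamma$ consists of the entries with $|u|-|v|=\gamma$. Let $\cM^\pm(A)$ be the set of matrices whose nonzero components have degrees in a finite union of sets $\gamma\mp Q^+$. It is an algebra, since each entry of a product is a finite sum. A matrix with degrees in $\mp Q^+$ and invertible $X_0$ has an inverse of the same form. Identities in two auxiliary spaces are read in $\cM^a(\cM^b(A))$. Let $\kappa^\pm$ be the diagonal matrix with entries $\omega^\pm_{-|u|}$.

\begin{definition}\label{def:L}
\textbf{$L$-operators} for $V$ are matrices $\cL^\pm\in\cM^\pm(U)$ with the following properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=1.2cm]
\item $\cL^+_{uv}\in U^+_{|v|-|u|}\,\omega^+_{-|v|}$ and $\cL^-_{uv}\in\omega^-_{-|u|}\,U^-_{|v|-|u|}$. Moreover,
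\[
 \cL^\pm_0=\kappa^\pm,\qquad \cL^+_{-\alpha_i}=(\pi(f_i)\otimes e_i)\kappa^+,\qquad \cL^-_{\alpha_i}=-\kappa^-(\pi(e_i)\otimes f_i).
\]
\item $\Delta(\cL^\pm_{uv})=\sum_t\cL^\pm_{ut}\otimes\cL^\pm_{tv}$, and $(\pi\otimes\id)\Delta(x)\cdot\cL^\pm=\cL^\pm\cdot(\pi\otimes\id)\Delta^\op(x)$ for all $x\in U$.
\item The matrices $R^\pm=(\id\otimes\pi)\cL^\pm$ satisfy $R^+_{12}R^-_{21}=1$.
\item $z^{-1}\cL^\pm z=\cL^\pm\omega^\pm_\delta$.
\end{enumerate}
We put $R=R^+$. By (L1), $\cL^\pm_{uv}$ has bidegree $(-|u|,|v|)$.
\end{definition}

For $U=U_\chi$, let $\Theta=\sum_{\beta\in Q^+}\Theta_\beta$, where $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$ is the canonical tensor of the pairing. The following is standard.

\begin{prop}\label{prop:L}
For $U=U_\chi$, the matrices $\cL^+=(\pi\otimes\id)(\Theta)\,\kappa^+$ and $\cL^-=\kappa^-\,(\pi\otimes\id)(\Theta_{21}^{-1})$ are $L$-operators.
\end{prop}

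\begin{proof}
Properties (L1) and (L3) are clear. By~\cite[\S3.1]{AY}, cf.~\cite[Chapter 7]{J}, we have
\begin{gather*}
 \Delta(e_i)\Theta=\Theta(e_i\otimes1+\omega^-_i\otimes e_i),\qquad
 \Delta(f_i)\Theta=\Theta(1\otimes f_i+f_i\otimes\omega^+_i),\\
 (\id\otimes\Delta)\Theta=\sum_{\beta}\Theta_{12}(1\otimes\omega^+_{\beta}\otimes1)(\Theta_{\beta})_{13},\qquad
 (\Delta\otimes\id)\Theta=\sum_{\beta}\Theta_{23}(1\otimes\omega^-_{\beta}\otimes1)(\Theta_{\beta})_{13}.
\end{gather*}
Evaluating one leg on $V$ and moving $\kappa^\pm$ with~\eqref{eq:weights} gives (L2). Finally, $z^{-1}\kappa^\pm z=\kappa^\pm\omega^\pm_\delta$. By~\eqref{eq:transparent}, $z$ commutes with $\pi(U^-)$, and $z^{-1}\pi(x)z=\chi(\delta,\beta)\pi(x)$ for $x\in U^+_\beta$. Since $\delta$ is null, (L4) follows from~\eqref{eq:weights}.
\end{proof}

\section{The FRT construction}\label{sec:FRT}

In this Section, $U$ is any quantum group of type $\chi$, and $V$ is a weight module satisfying~\eqref{eq:A} and equipped with $L$-operators. We define $U(R)$ and describe the kernel of its projection to $U$.

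\subsection{The Hopf algebra $U(R)$}\

\begin{definition}\label{def:UR}
The algebra $U(R)$ is generated by elements $\omega^\pm_\lambda$, with $\omega^\pm_0=1$ and $\omega^\pm_{\lambda+\mu}=\omega^\pm_\lambda\omega^\pm_\mu$, and by the entries of two matrices $L^\pm=(\ell^\pm_{uv})$, subject to:
\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm]
\item $\ell^\pm_{uv}=0$ unless $|v|-|u|\in\pm Q^+$, and $L^\pm_0=\kappa^\pm$;
\item the relations~\eqref{eq:RLL};
\item $z^{-1}L^\pm z=L^\pm\omega^\pm_\delta$.
\end{enumerate}
\end{definition}

By~\eqref{eq:A}, each $\omega^\pm_\lambda$ is a product of diagonal entries of $L^\pm$ and their inverses. Using (L3) and interchanging the auxiliary spaces, we can rewrite (F2) as
\begin{equation}\label{eq:RLLab}
 R^aL^a_1L^b_2=L^b_2L^a_1R^a\qquad\text{for all signs }a,b.
\end{equation}
The $(u,v)$ entry of~\eqref{eq:RLLab} in the first space is
\begin{equation}\label{eq:entry}
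 \Big(\sum_t\pi(\cL^a_{ut})\otimes\ell^a_{tv}\Big)L^b=L^b\Big(\sum_t\pi(\cL^a_{tv})\otimes\ell^a_{ut}\Big).
\end{equation}

As usual, $U(R)$ is a Hopf algebra with $\Delta(\ell^\pm_{uv})=\sum_t\ell^\pm_{ut}\otimes\ell^\pm_{tv}$, $\epsilon(L^\pm)=1$ and $S(L^\pm)=(L^\pm)^{-1}$. It is bigraded by $\deg\ell^\pm_{uv}=(-|u|,|v|)$ and $\deg\omega^\pm_\lambda=(\lambda,-\lambda)$, and it satisfies~\eqref{eq:bigraded}. For $L^\pm=\cL^\pm$, the relation~\eqref{eq:entry} is (L2) with $x=\cL^a_{uv}$. We thus have a surjection of bigraded Hopf algebras
\[
 p\colon U(R)\longrightarrow U,\qquad L^\pm\mapsto\cL^\pm .
\]
We write $\pi$ also for $\pi\circ p$.

Let $A^a\subset U(R)$ be the Hopf subalgebra generated by all $\omega^a_\lambda$ and $\ell^a_{uv}$. Its weights lie in $aQ^+$, and its weight $0$ part is spanned by the $\omega^a_\lambda$. For $x\in A^a_{\mu,\nu}$, the components of $\Delta(x)$ in which the first, respectively the second, factor has weight $0$ are
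\begin{equation}\label{eq:extreme}
 \omega^a_\mu\otimes x\qquad\text{and}\qquad x\otimes\omega^a_{-\nu}.
\end{equation}
Indeed, this holds for the generators and is preserved by products.

\begin{lemma}\label{lem:intertwine}
(a) For all $x\in U(R)$ and both signs $b$, we have $(\pi\otimes\id)\Delta(x)\cdot L^b=L^b\cdot(\pi\otimes\id)\Delta^\op(x)$.

\noindent(b) The relations~\eqref{eq:weights} hold in $U(R)$.

\noindent(c) If $y\ne0$ has weight $\beta$ and $(\pi(\omega^a_\mu)\otimes y)L^a=L^a(\pi(\omega^a_{\mu-\beta})\otimes y)$ for some $\mu$ and $a$, then $\beta$ is null.
\end{lemma}

\begin{proof}
For $x=\ell^a_{uv}$, part (a) is~\eqref{eq:entry}. The identity is preserved by products and by inverses of grouplike elements, so it holds for all $x$. Taking $x=\omega^a_\lambda$ gives~\eqref{eq:weights} for the generators $\ell^b_{uv}$, which proves (b).

For (c) with $a=+$, take a diagonal entry at a vector of weight $\lambda$. By (b),
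\[
 \chi(\mu,\lambda)\,y\omega^+_{-\lambda}=\chi(\mu-\beta,\lambda)\,\omega^+_{-\lambda}y=\chi(\mu-\beta,\lambda)\chi(\lambda,\beta)^{-1}y\omega^+_{-\lambda}.
\]
So $\chi(\beta,\lambda)\chi(\lambda,\beta)=1$ for all weights $\lambda$ of $V$, and these generate $P$. For $a=-$, the same entry gives $\chi(\lambda,\mu)^{-1}=\chi(\lambda,\mu-\beta)^{-1}\chi(\beta,\lambda)$, with the same conclusion.
\end{proof}

\subsection{Coinvariants}\

An element $y$ of a bigraded algebra is \textbf{skew-central} if it has bidegree $(0,\beta)$ with $\beta$ null, and
\[
 yx=\chi(\nu,\beta)\,xy\qquad\text{for all $x$ of bidegree }(\mu,\nu).
\]
When $\chi(\cdot,\beta)=1$, such an element is central. Consider the bigraded subalgebras
\[
 K^a=\{y\in A^a\mid(p\otimes\id)\Delta(y)=1\otimes y\}.
\]

\begin{prop}\label{prop:key}
Every nonzero bihomogeneous element of $K^a$ is skew-central in $U(R)$. In particular, its weight is null.
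\end{prop}

\begin{proof}
Let $y\in K^a$ be nonzero of bidegree $(\mu,\beta)$. By~\eqref{eq:extreme}, $\omega^a_\mu\otimes y=1\otimes y$, so $\mu=0$. Lemma~\ref{lem:intertwine}(a) gives, for both signs $b$,
\begin{equation}\label{eq:key}
 (L^b)^{-1}(1\otimes y)L^b=\sum\pi(y_{(2)})\otimes y_{(1)}.
\end{equation}
All $y_{(2)}$ lie in $A^a$, so the right-hand side has degrees in $aQ^+$. For $b=a$, the left-hand side has degrees in $-aQ^+$. Hence the right-hand side equals its degree $0$ component, which is $\pi(\omega^a_{-\beta})\otimes y$ by~\eqref{eq:extreme}. The right-hand side of~\eqref{eq:key} does not depend on $b$, so
\[
 (1\otimes y)L^b=L^b(\pi(\omega^a_{-\beta})\otimes y)\qquad\text{for both signs }b.
\]
By Lemma~\ref{lem:intertwine}(c), $\beta$ is null. Therefore $\omega^a_{-\beta}$ acts on a basis vector $v$ by $\chi(|v|,\beta)$, and the last identity reads $y\ell^b_{uv}=\chi(|v|,\beta)\ell^b_{uv}y$. The $\ell^b_{uv}$, together with the inverses of the diagonal ones, generate $U(R)$.
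\end{proof}

\begin{cor}\label{cor:primitive}
An $a$-primitive element $y\in A^a\cap\ker p$ of non-null weight is zero.
\end{cor}

\begin{proof}
Let $\beta$ be the weight of $y$. If $a=+$, then $\omega^+_{-\beta}y\in K^+$. If $a=-$, then $y\in K^-$. Now apply Proposition~\ref{prop:key}.
\end{proof}

\subsection{Chevalley generators and the kernel of $p$}\

\begin{prop}\label{prop:chevalley}
There are unique elements $\mathsf e_i\in A^+$ and $\mathsf f_i\in A^-$ such that
\begin{equation}\label{eq:chevalley}
 L^+_{-\alpha_i}=(\pi(f_i)\otimes\mathsf e_i)\kappa^+,\qquad L^-_{\alpha_i}=-\kappa^-(\pi(e_i)\otimes\mathsf f_i).
\end{equation}
The assignment $e_i\mapsto\mathsf e_i$, $f_i\mapsto\mathsf f_i$, $\omega^\pm_\lambda\mapsto\omega^\pm_\lambda$ defines a map of bigraded Hopf algebras $\widehat\psi\colon\hU\to U(R)$, and $p\circ\widehat\psi$ is the quotient map.
\end{prop}

\begin{proof}
For $|v|-|u|=\alpha_i$, put $y_{uv}=\ell^+_{uv}\omega^+_{|v|}$. It is $+$-primitive of bidegree $(\alpha_i,0)$, and $p(y_{uv})=\pi(f_i)_{uv}e_i$ by (L1). Choose one pair with $\pi(f_i)_{uv}\ne0$ and set $\mathsf e_i=y_{uv}/\pi(f_i)_{uv}$. For every pair, $y_{uv}-\pi(f_i)_{uv}\mathsf e_i$ is then $+$-primitive and lies in $\ker p$. It vanishes by Corollary~\ref{cor:primitive}, since $\alpha_i$ is not null. The same argument with the $-$-primitive elements $-\omega^-_{|u|}\ell^-_{uv}$, where $|u|-|v|=\alpha_i$, gives $\mathsf f_i$.

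By Lemma~\ref{lem:intertwine}(b), only~\eqref{eq:ef} remains to be checked. Write $L^+=T\kappa^+$. By~\eqref{eq:weights},
\[
 \kappa^+(\pi(\omega^-_j)\otimes\mathsf f_j)=(1\otimes\mathsf f_j)\kappa^+,\qquad \kappa^+(\pi(f_j)\otimes1)=(\pi(f_j)\otimes\omega^+_j)\kappa^+ .
\]
So Lemma~\ref{lem:intertwine}(a) with $x=\mathsf f_j$ and $b=+$ becomes
\[
 (1\otimes\mathsf f_j+\pi(f_j)\otimes\omega^-_j)\,T=T\,(1\otimes\mathsf f_j+\pi(f_j)\otimes\omega^+_j).
\]
Its component of degree $-\alpha_i$ is $\pi(f_i)\otimes\big([\mathsf e_i,\mathsf f_j]-\delta_{ij}(\omega^-_i-\omega^+_i)\big)=0$, and $\pi(f_i)\neq0$.
\end{proof}

The next lemma adapts a classical argument of Milnor and Moore~\cite{MM}.

\begin{lemma}\label{lem:free}
Let $B=p(A^a)$, and let $\iota\colon B\to A^a$ be a bigraded linear section of $p$. Then the map $B\otimes K^a\to A^a$, $x\otimes y\mapsto\iota(x)y$, is bijective.
\end{lemma}

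\begin{proof}
We drop the sign $a$. Put $A'=\bigoplus_\nu A_{0,\nu}$, so that $K\subset A'$ and $A=\bigoplus_\mu\omega_\mu A'$. Choose a bigraded linear projection $\varpi\colon A'\to K$, and extend it to $A$ by $\varpi(\omega_\mu x)=\varpi(x)$. The map $\phi=(p\otimes\varpi)\Delta\colon A\to B\otimes K$ preserves the total bidegree. By coassociativity, $(p\otimes\id)\Delta(\ker\phi)\subset B\otimes\ker\phi$.

Suppose that $\ker\phi\ne0$, and take a nonzero $x\in A_{\mu,\nu}\cap\ker\phi$ whose weight has least height. Minimality and~\eqref{eq:extreme} give $(p\otimes\id)\Delta(x)=\omega_\mu\otimes x$. Then $\omega_{-\mu}x\in K$, and $\phi(x)=\omega_\mu\otimes\omega_{-\mu}x\ne0$, a contradiction. So $\phi$ is injective.

For bihomogeneous $x\in B$ and $y\in K$, we have $\phi(\iota(x)y)=\sum p(\iota(x)_{(1)})\otimes\varpi(\iota(x)_{(2)}y)$. By~\eqref{eq:extreme}, this equals $x\otimes y$ plus terms whose first factor has smaller height. So the composition $B\otimes K\to A\xrightarrow{\phi}B\otimes K$ is bijective. As $\phi$ is injective, the first map is bijective too.
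\end{proof}

We arrive at our first theorem, which holds for every bicharacter.

\begin{theorem}\label{thm:central}
The ideal $\ker p$ is generated by $K^+\cap\ker\epsilon$ and $K^-\cap\ker\epsilon$. These spaces are spanned by skew-central elements whose weights are nonzero null elements of $Q^+$ and $-Q^+$, respectively.
\end{theorem}

\begin{proof}
The second claim follows from Proposition~\ref{prop:key}, because $A^a_{0,0}=\BK$.

Let $\mathcal K$ be the ideal generated by the two spaces. For $y\in K^a$ we have $p(y)=\epsilon(y)$. Hence $\mathcal K\subset\ker p$, and Lemma~\ref{lem:free} shows that $A^a\cap\ker p\subset\mathcal K$. In particular $\mathcal K$ contains $\widehat\psi(x_k)$ for every defining relation $x_k$ of $U$, so $\widehat\psi$ induces a map $U\to U(R)/\mathcal K$. This map is a right inverse of the one induced by $p$. It is also surjective. Indeed, by (L1) we can lift $\cL^a_{uv}$ to $x\in\hU$ with $\widehat\psi(x)\in A^a$, and then $\ell^a_{uv}-\widehat\psi(x)\in A^a\cap\ker p$. Therefore $\mathcal K=\ker p$.
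\end{proof}

\section{The isomorphism theorem}\label{sec:iso}

In this Section, we keep the setting of Section~\ref{sec:FRT} and determine $U(R)$ completely when $U$ has no null relations.

\subsection{The algebra $U\otimes_\chi Z$}\

For a nonzero null $\gamma\in\pm Q^+$, let $\cE_\gamma$ be the space of transparent operators $X$ of degree $\gamma$ such that
\begin{equation}\label{eq:zX}
 z^{-1}Xz=\chi(\delta,\gamma)X .
\end{equation}
Let $\cE^\vee_\gamma\subset\cE^*_\gamma$ be the span of the matrix coefficients $c_{uv}\colon X\mapsto X_{uv}$, where $|u|-|v|=\gamma$. It is the whole dual space when $\dim\cE_\gamma<\infty$. The assignment $c_{uv}\mapsto C_{uv}$ defines a linear map from $\cE^\vee_\gamma$ to a vector space $A$ exactly when the matrix $C$ satisfies the linear equations~\eqref{eq:transparent} and~\eqref{eq:zX}, as one sees by applying functionals on $A$.

Place $\cE^\vee_\gamma$ in bidegree $(0,-\gamma)$. Let $Z$ be the algebra generated by all these spaces, subject only to their being skew-central in $Z$. Let $U\otimes_\chi Z$ be the space $U\otimes Z$ with the product
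\[
 (x\otimes y)(x'\otimes y')=\chi(\nu,\beta)\,xx'\otimes yy'\qquad\text{for } y\in Z_{0,\beta},\ x'\in U_{\mu,\nu}.
\]
If $\chi(\cdot,\gamma)=1$ for all null $\gamma\in Q$, then $Z$ is a polynomial algebra and this is the ordinary tensor product. Let $\sC^\pm\in\cM^\pm(Z)$ be the matrix with $\sC^\pm_0=1$, with components $\sC^\pm_\gamma=(c_{uv})$ for nonzero null $\gamma\in\mp Q^+$, and with no other components.

\begin{lemma}\label{lem:commute}
Let $U\to A$ be a map of bigraded algebras. Let $C$ be a matrix over $A$ of null degree $\gamma$ whose entries are skew-central of bidegree $(0,-\gamma)$. Then $C$ commutes with $(\pi\otimes\id)\Delta^\op(U)$ if and only if it satisfies~\eqref{eq:transparent}.
\end{lemma}

\begin{proof}
By~\eqref{eq:bigraded}, $\Delta^\op(x)$ is a sum of terms $x'\otimes x''\in U_{-\eta,\nu}\otimes U_{\mu,\eta}$. Skew-centrality gives $C(1\otimes x'')=\chi(\gamma,\eta)(1\otimes x'')C$. So $C$ commutes with $\pi(x')\otimes x''$ whenever~\eqref{eq:transparent} holds for $x'$. This proves the ``if'' part.

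It also shows that $C$ always commutes with $1\otimes e_i$ and with $\pi(\omega^-_i)\otimes f_i$. If $C$ commutes with $(\pi\otimes\id)\Delta^\op(U)$, it therefore commutes with $\pi(e_i)\otimes\omega^+_i$ and with $\pi(f_i)\otimes1$. As $\omega^+_i$ is invertible, this is~\eqref{eq:transparent} for $e_i$ and $f_i$.
\end{proof}

\begin{prop}\label{prop:Phi}
There is an algebra homomorphism $\Phi\colon U(R)\to U\otimes_\chi Z$ with $\Phi(L^\pm)=\cL^\pm\sC^\pm$ and $\Phi(\omega^\pm_\lambda)=\omega^\pm_\lambda$.
\end{prop}

\begin{proof}
Put $\mathbf L^a=\cL^a\sC^a$. Relation (F1) is clear. By~\eqref{eq:zX} and skew-centrality, $z^{-1}\sC^az=\omega^a_{-\delta}\sC^a\omega^a_\delta$. Together with (L4), this gives (F3).

To check~\eqref{eq:RLLab}, set $\widetilde\sC^a=\sum_\gamma(\sC^a_\gamma)_1\,\pi(\omega^+_\gamma)_2$. We claim that
\begin{equation}\label{eq:three}
 R^a\cL^a_1\mathbf L^b_2=\mathbf L^b_2\cL^a_1R^a,\qquad
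 \sC^a_1\mathbf L^b_2=\mathbf L^b_2\widetilde\sC^a,\qquad
 \sC^a_1R^a=R^a\widetilde\sC^a .
\end{equation}
By Lemma~\ref{lem:commute}, $\mathbf L^b$ satisfies the intertwining identity of (L2). Taking $x=\cL^a_{uv}$ in it gives the $(u,v)$ entry of the first equality. The second equality is skew-centrality, because $\mathbf L^b_{uv}$ has bidegree $(-|u|,|v|)$. For the third, note that by (L3) the $(u,v)$ entry of $(R^a)^{-1}$ in the second space is $\pi(\cL^{-a}_{uv})$, and $\cL^{-a}_{uv}\in U_{-|u|,|v|}$. So~\eqref{eq:transparent} gives
\[
 (\sC^a_\gamma)_1(R^a)^{-1}=\pi(\omega^+_{-\gamma})_2\,(R^a)^{-1}(\sC^a_\gamma)_1,
\]
that is, $(R^a)^{-1}(\sC^a_\gamma)_1R^a=(\sC^a_\gamma)_1\pi(\omega^+_\gamma)_2$. Now~\eqref{eq:three} yields
\[
 R^a\mathbf L^a_1\mathbf L^b_2=R^a\cL^a_1\mathbf L^b_2\widetilde\sC^a=\mathbf L^b_2\cL^a_1R^a\widetilde\sC^a=\mathbf L^b_2\mathbf L^a_1R^a.\qedhere
\]
\end{proof}

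\subsection{The splitting}\

\begin{theorem}\label{thm:split}
Suppose that $U$ has no null relations. Then $\widehat\psi$ descends to a Hopf algebra embedding $\psi\colon U\to U(R)$ with $p\circ\psi=\id$, and
\[
 \Phi\colon U(R)\iso U\otimes_\chi Z
\]
is an algebra isomorphism. Its inverse restricts to $\psi$ on $U$ and sends $\sC^\pm$ to $C^\pm=\psi(\cL^\pm)^{-1}L^\pm$.
\end{theorem}

\begin{proof}
Let $x_1,x_2,\ldots$ be defining relations of $U$ with non-null weights. If $\widehat\psi$ kills $x_1,\ldots,x_{k-1}$, then $\widehat\psi(x_k)$ is a $\pm$-primitive element of $A^\pm\cap\ker p$. It vanishes by Corollary~\ref{cor:primitive}. By induction $\psi$ exists, and $p\circ\psi=\id$.

Put $M^a=\psi(\cL^a)$, so that $C^a=(M^a)^{-1}L^a$ has entries in $A^a$, degrees in $-aQ^+$, and $C^a_0=1$. Let the subscripts $[1],[2]$ refer to the two factors of $U\otimes U(R)$. Since $p(M^a)=p(L^a)=\cL^a$, we get
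\[
 (p\otimes\id)\Delta(C^a)=(M^a_{[2]})^{-1}(\cL^a_{[1]})^{-1}\cL^a_{[1]}L^a_{[2]}=C^a_{[2]} .
\]
So the entries of $C^a$ lie in $K^a$. Those of $C^a_\gamma$ have weight $-\gamma$. By Proposition~\ref{prop:key}, $C^a_\gamma=0$ unless $\gamma$ is null, and its entries are skew-central of bidegree $(0,-\gamma)$.

For $x\in U$, both $M^a$ and $L^a$ intertwine $(\pi\otimes\psi)\Delta^\op(x)$ with $(\pi\otimes\psi)\Delta(x)$, by (L2) and Lemma~\ref{lem:intertwine}(a). Hence $C^a$ commutes with $(\pi\otimes\psi)\Delta^\op(U)$. By the proof of Lemma~\ref{lem:commute}, each $C^a_\gamma$ commutes with $1\otimes\mathsf e_i$ and $\pi(\omega^-_i)\otimes\mathsf f_i$. So $C^a$ commutes with the homogeneous matrices $\pi(e_i)\otimes\omega^+_i$ and $\pi(f_i)\otimes1$, and therefore so does each $C^a_\gamma$. Thus each $C^a_\gamma$ satisfies~\eqref{eq:transparent}. Next, (L4) and (F3) give $z^{-1}C^az=\omega^a_{-\delta}C^a\omega^a_\delta$. By skew-centrality, this is~\eqref{eq:zX} for each $C^a_\gamma$.

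We thus have a homomorphism $\Psi\colon U\otimes_\chi Z\to U(R)$ that extends $\psi$ and sends $\sC^a$ to $C^a$. It satisfies $\Psi\Phi(L^a)=M^aC^a=L^a$, so $\Psi\Phi=\id$. Since no $\alpha_i$ is null, $\sC^a$ has no component of height $1$. Comparing~\eqref{eq:chevalley} with (L1) then gives $\Phi(\mathsf e_i)=e_i$ and $\Phi(\mathsf f_i)=f_i$. Hence $\Phi\psi=\id$ and $\Phi(C^a)=(\cL^a)^{-1}\cL^a\sC^a=\sC^a$, so $\Phi\Psi=\id$.
\end{proof}

\subsection{Removing the center}\

Let $\tilde\ell^\pm_{uv}$ be the entries of $(L^\pm)^{-1}$. Define $\overline U(R)$ as the quotient of $U(R)$ by the relations
\begin{equation}\label{eq:crossing}
 \sum_t\rho(|u|-|t|)\,\tilde\ell^\pm_{tv}\,\ell^\pm_{ut}=\delta_{uv}\qquad\text{for all }u,v .
\end{equation}
The sum is finite, and $|u|-|t|\in Q$ in every nonzero term.

\begin{theorem}\label{thm:reduced}
If $\chi$ is non-critical, then $p$ induces a Hopf algebra isomorphism $\overline U(R)\iso U$.
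\end{theorem}

\begin{proof}
Put $D=S^2-\sigma$ on $U(R)$. Applying $S$ to $(L^a)^{-1}L^a=1$ gives $\sum_t\tilde\ell^a_{tv}S^2(\ell^a_{ut})=\delta_{uv}$. So~\eqref{eq:crossing} says that $\sum_t\tilde\ell^a_{tv}D(\ell^a_{ut})=0$. As $\tilde\ell^a_{vv}$ is invertible, induction on the height of $|v|-|u|$ shows that these relations generate the same ideal $\cI$ as the elements $D(\ell^a_{uv})$. Both $S^2$ and $\sigma$ are Hopf automorphisms that preserve weights. Hence $\cI$ contains $D(U(R))$ and is a $Q$-graded Hopf ideal. Also $\cI\subset\ker p$, because $S^2=\sigma$ in $U$.

By Lemma~\ref{lem:noncritical}(b), Theorem~\ref{thm:split} applies. We claim that $C^a=1$ in $\overline U(R)$. If not, take $\gamma\ne0$ of least height with $C^a_\gamma\neq0$ in $\overline U(R)$. This $\gamma$ is null. The matrices $L^a$ and $M^a$ agree in smaller heights, and $L^a_\gamma-M^a_\gamma=\kappa^aC^a_\gamma\ne0$. Let $y=\ell^a_{uv}-M^a_{uv}$ be a nonzero entry of this component. Both matrices have the matrix coproduct, so
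\[
 \Delta(y)=\omega^a_{-|u|}\otimes y+y\otimes\omega^a_{-|v|}.
\]
Then $y\omega^+_{|v|}$ (if $a=+$) or $\omega^-_{|u|}y$ (if $a=-$) is a nonzero $a$-primitive element of null weight $-\gamma$. This contradicts Lemma~\ref{lem:noncritical}(a) for $H=\overline U(R)$.

So $L^a=\psi(\cL^a)$ in $\overline U(R)$, and $\psi$ induces a surjection $U\to\overline U(R)$. It is a right inverse of the map induced by $p$, so both are isomorphisms.
\end{proof}

\section{Isomorphism between FRT and Drinfeld--Jimbo realizations in all types}\label{sec:types}

In this Section, we verify the hypotheses of Section~\ref{sec:iso} for the standard families of quantum groups.

\subsection{Finite, affine and Kac--Moody types}\label{ssec:cartan}\

Let $(a_{ij})$ be an indecomposable symmetrizable generalized Cartan matrix, with $(\alpha_i,\alpha_j)=d_ia_{ij}$ for positive integers $d_i$. Let $q\in\BK^\times$ not be a root of unity. We say that $\chi$ is of \textbf{Cartan type} if
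\[
 \chi(\alpha_i,\alpha_i)=q^{2d_i},\qquad\chi(\alpha_i,\alpha_j)\chi(\alpha_j,\alpha_i)=q^{2d_ia_{ij}} .
\]
This leaves $\binom{|I|}{2}$ further parameters free. Tanisaki~\cite{T} proved that, for such $q$, the Hopf pairing is nondegenerate on the one-parameter algebra defined by the quantum Serre relations. Bicharacter twists preserve this property, cf.~\cite[\S3.1]{MT}. So $U_\chi$ is the multiparameter Drinfeld--Jimbo algebra of~\cite{HPR}, with Cartan generators indexed by $P$. The algebras $U_{r,s}(\fg)$ and $U_{r,s}(\widehat\fg)$ of~\cite{MT} correspond to $\chi(\lambda,\mu)=r^{\langle\mu,\lambda\rangle}s^{-\langle\lambda,\mu\rangle}$ and $q^2=r/s$, where $\langle\cdot,\cdot\rangle$ is their Ringel form and $f_i$ is rescaled by $s_i-r_i$.

Call a module \emph{nontrivial} if some $e_i$ or $f_i$ acts on it by a nonzero operator.

\begin{lemma}\label{lem:cartan}
A bicharacter of Cartan type is non-critical. Every nontrivial weight module satisfies~\eqref{eq:A} once $P$ is replaced by the subgroup generated by its weights.
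\end{lemma}

\begin{proof}
If $\beta=\sum m_i\alpha_i\in Q^+\setminus\{0\}$ is null, then $\chi(\beta,\beta)^2=1$, while $\rho(\beta)^2=q^{4\sum m_id_i}\ne1$. This proves the first claim. No $\alpha_i$ is null, as $\chi(\alpha_i,\alpha_i)^2\ne1$.

Suppose that $\pi(e_i)=0$ for some $i$. By~\eqref{eq:ef}, $\chi(\alpha_i,\lambda)\chi(\lambda,\alpha_i)=1$ for all weights $\lambda$ of $V$. So no two weights differ by $\alpha_j$ when $a_{ij}\ne0$, and $\pi(e_j)=\pi(f_j)=0$ for such $j$. By indecomposability, $V$ is trivial. Thus in a nontrivial module every $\alpha_i$ is a difference of two weights.
\end{proof}

In affine type, let $\delta$ be the minimal positive imaginary root, and label by $0$ a node at which $\delta$ has coefficient $1$. Suppose that $P=\overline P\oplus\BZ\delta$ with $\alpha_i\in\overline P$ for $i\neq0$, and that $\chi(\delta,\cdot)=\chi(\cdot,\delta)=1$. This is the case in~\cite{MT}. Let $W$ be a finite-dimensional weight module graded by $P/\BZ\delta\simeq\overline P$, and let $\End_U(W)$ be its algebra of graded endomorphisms. Then
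\[
 V=W[z^{\pm1}],\qquad\text{with $e_0$ acting as $z^{-1}e_0$ and $f_0$ as $zf_0$},
\]
is a weight module with spectral parameter $z$. The matrix $R$ is a power series $R(z/w)$. Relation (F3) says that $L^\pm$ is a series $L^\pm(z)\in\End(W)\otimes U(R)[[z^{\pm1}]]$ composed with the substitution $z\mapsto z\omega^\pm_\delta$. The elements $\omega^\pm_\delta$ are central, and (F2) takes the familiar form
\begin{equation}\label{eq:spectral}
\begin{split}
 R(z/w)L^\pm_1(z)L^\pm_2(w)&=L^\pm_2(w)L^\pm_1(z)R(z/w),\\
 R(z/w)L^+_1(z)L^-_2(w)&=L^-_2(w)L^+_1(z)R\big(z\omega^+_\delta/(w\omega^-_\delta)\big).
\end{split}
\end{equation}

We can now state our main result.

\begin{theorem}\label{thm:cartan}
Let $\chi$ be of Cartan type and $U=U_\chi$. Let $V$ be a nontrivial weight module whose weights generate $P$, with or without a spectral parameter.

\noindent(a) We have an algebra isomorphism $\Phi\colon U(R)\iso U\otimes_\chi Z$ and a Hopf algebra isomorphism $\overline U(R)\iso U$.

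\noindent(b) In finite type, $p\colon U(R)\to U$ is a Hopf algebra isomorphism. The same holds in any type if $V$ is a simple highest weight module.

\noindent(c) In affine type, with $V=W[z^{\pm1}]$ as above,
\[
 U(R)\simeq U\otimes\Sym\Big(\bigoplus_{m\in\BZ\setminus\{0\}}\End_U(W)^*\Big).
\]
If $W$ is simple, then $L^\pm(z)=\psi(\cL^\pm(z))\,c^\pm(z)$ for scalar series $c^\pm(z)$ with constant term $1$. Their other coefficients are central and algebraically independent, and they generate $\ker p$.
\end{theorem}

\begin{proof}
Part (a) combines Proposition~\ref{prop:L}, Lemmas~\ref{lem:noncritical} and~\ref{lem:cartan}, and Theorems~\ref{thm:split} and~\ref{thm:reduced}.

As $q$ is not a root of unity, a null $\beta\in Q$ satisfies $(\beta,\alpha_i)=0$ for all $i$. In finite type this forces $\beta=0$, so $Z=\BK$. If $V$ is simple, a nonzero transparent operator is bijective, since its kernel and image are submodules. A highest weight module has no bijective operator of nonzero degree in $\pm Q^+$, so again $Z=\BK$. This proves (b).

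In the setting of (c), the null elements of $Q$ form $\BZ\delta$, and $\cE_{-m\delta}=z^m\End_U(W)$. This gives the stated isomorphism. For simple $W$ we have $\End_U(W)=\BK$, and we take $c^\pm(z)=C^\pm(z\omega^\pm_\delta)$.
\end{proof}

\begin{remark}
The condition $\chi(\delta,\cdot)=1$ is not needed in part (a). Given $V=W[z^{\pm1}]$ and a skew bicharacter $\zeta$ on $P$, rescale $e_i$ and $f_i$ on $V_\lambda$ by $\zeta(\alpha_i,\lambda)$, as in~\cite[\S3.2]{MT}, and rescale $z$ by $\zeta(\lambda,\delta)$. The result is a weight module with spectral parameter for $\chi\zeta^2$. So the theorem reaches all multiparameter quantum affine algebras.
\end{remark}

\subsection{Comparison with the usual conventions}\

In~\cite{DF,JLM1,MT}, triangularity is imposed only on the constant terms of $L^\pm(z)$, and with respect to a total order. This looks weaker than (F1), but it defines the same algebra.

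\begin{lemma}\label{lem:weak}
Let $V$ be finite-dimensional or of the form $W[z^{\pm1}]$, and suppose that every null difference of two of its weights lies in $\BZ\delta$. Let $h\colon P\to\mathbb R$ be additive with all $h(\alpha_i)>0$. Then $U(R)$ does not change if the vanishing $\ell^a_{uv}=0$ in (F1) is imposed only when $|u|\ne|v|$ and $a\,h(|v|-|u|)\le0$.
\end{lemma}

\begin{proof}
We work in the algebra with the weaker condition, where~\eqref{eq:entry} still holds. For $u=v$, it says that $L^b$ commutes with $\pi(\omega^a_{-|u|})\otimes\omega^a_{-|u|}$. So parts (b) and (c) of Lemma~\ref{lem:intertwine} remain valid.

Let $\beta=|v|-|u|\notin aQ^+$ with $a\,h(\beta)>0$. By hypothesis, $\beta$ is not null. We show that $\ell^a_{uv}=0$ by induction on $a\,h(\beta)$, in steps of $\min_ih(\alpha_i)$. On the left of~\eqref{eq:entry}, a term with $t\neq u$ and $\cL^a_{ut}\neq0$ has $|v|-|t|\notin aQ^+$, and its value of $a\,h$ is smaller by at least one step. So this term vanishes. Likewise, only $t=v$ survives on the right. Thus
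\[
 (\pi(\omega^a_{-|u|})\otimes\ell^a_{uv})L^b=L^b(\pi(\omega^a_{-|v|})\otimes\ell^a_{uv}),
\]
and Lemma~\ref{lem:intertwine}(c) gives $\ell^a_{uv}=0$.
\end{proof}

\begin{remark}
(a) Taking $h(\delta)$ large gives the triangularity condition of~\cite{MT}. In types $B,C,D$, the normalization $L^\pm_0=\kappa^\pm$ corresponds to their relations $\ell^\pm_{ii}[0]\ell^\pm_{i'i'}[0]=1$ and, in type $B_n$, $\ell^\pm_{n+1,n+1}[0]=1$. Their central elements are $\gamma=(\omega^+_\delta)^{-1}$ and $\gamma'=(\omega^-_\delta)^{-1}$. After adjoining square roots and rescaling the argument of $L^+(z)$ by $\gamma(\gamma\gamma')^{1/2}$, the relations~\eqref{eq:spectral} become those of~\cite[\S8.1]{MT}. Their $R$-matrix is a constant multiple of the evaluated universal one, by~\cite[Appendix C]{MT}. Relation~\eqref{eq:crossing} takes the place of their orthogonality relation, which requires a self-dual module.

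\smallskip
\noindent(b) For every simple $\fg$, and for $r,s$ as in~\cite{MT}, the algebra $U_{r,s}(\widehat\fg)$ is identified with its new Drinfeld realization in~\cite[\S7.3]{MT}. Composing with Theorem~\ref{thm:cartan}(a) gives $\overline U(R)\simeq U^D_{r,s}(\widehat\fg)$ for every nontrivial $W$. Here the square roots above are adjoined, and the Cartan part is enlarged from $Q$ to $P$. In~\cite{MT} this is proved for classical $\fg$ and the first fundamental module.
\end{remark}

\subsection{Quantum supergroups}\

Let $\BK=\BC$. Let $\fg$ be a basic classical Lie superalgebra, or its untwisted affinization, with any choice of simple roots. Let $P\supset Q$ be a lattice of weights with its invariant form and a parity map $\lambda\mapsto\bar\lambda$. Put
\[
 \chi(\lambda,\mu)=(-1)^{\bar\lambda\bar\mu}q^{(\lambda,\mu)},\qquad q^x=e^{\hbar x}.
\]
We assume that $q^x\ne1$ for every nonzero $x$ in the additive group generated by the values of the form. When these values are rational, this means that $q$ is not a root of unity. The algebra $U_\chi$ is the Cartan-doubled, bosonized form of the quantum supergroup defined by nondegeneracy of the pairing, as in~\cite{Y}. In particular, all higher-order Serre relations hold in it.

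In the affine case, write $\delta=\sum n_i\alpha_i$ and $h^\vee=\frac12\sum n_i(\alpha_i,\alpha_i)$. This number vanishes exactly when the Killing form of the underlying finite-dimensional superalgebra does, that is, for $A(n|n)$, $\mathfrak{osp}(2n+2|2n)$ and $D(2,1;\alpha)$, see~\cite{K}.

\begin{theorem}\label{thm:super}
Let $U=U_\chi$, and let $V$ be a weight module satisfying~\eqref{eq:A}.

\noindent(a) If $\fg$ is finite-dimensional and not of type $A(n|n)$, then $p\colon U(R)\to U$ is a Hopf algebra isomorphism. The same holds for $\fg=\mathfrak{gl}(n|n)$ when $P$ is its full integral weight lattice.

\noindent(b) If $\fg$ is affine and $h^\vee\neq0$, then $U(R)\simeq U\otimes_\chi Z$ and $\overline U(R)\simeq U$.
\end{theorem}

\begin{proof}
An element of $Q$ is null exactly when it is orthogonal to $P$. In case (a), the form is nondegenerate on $Q$ or on $P$. So no nonzero element of $Q$ is null, and Theorem~\ref{thm:central} applies. In case (b), a nonzero null $\beta\in Q^+$ equals $m\delta$ with $m>0$. Then $\chi(\beta,\beta)^2=1$, while $\rho(\beta)^2=q^{4mh^\vee}\ne1$. So $\chi$ is non-critical, and Lemma~\ref{lem:noncritical} together with Theorems~\ref{thm:split} and~\ref{thm:reduced} applies.
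\end{proof}

\subsection{Roots of unity}\

Let $\BK=\BC$, and let $\fg$ be a simple Lie algebra, with short roots of square length $2$. Let $q_0$ be a root of unity of odd order $N\ge7$, with $3\nmid N$ in type $G_2$. Fix $d$ such that $d(\cdot,\cdot)$ is integral on weights, and fix $\xi_0$ with $\xi_0^d=q_0$. Let $V$ be the Weyl module at $q_0$ with any nonzero highest weight, and let $P$ be generated by its weights. Put $\chi(\lambda,\mu)=\xi_0^{d(\lambda,\mu)}$. Let $U$ be the quotient of $\hU$ by the quantum Serre relations, that is, the Cartan-doubled De Concini--Kac algebra~\cite{DK}. Let $R$ be the specialization of the generic $R$-matrix.

\begin{theorem}\label{thm:root}
We have $U(R)\simeq U\otimes Z$, where $Z$ is the polynomial algebra on the dual of the space of $U$-endomorphisms of $V$ with degrees in $\pm Q^+\setminus\{0\}$. If $V$ is simple over $U$, then $U(R)\simeq U$ as Hopf algebras.
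\end{theorem}

\begin{proof}
The Serre elements are $\pm$-primitive. Up to sign, their weights are $\beta=(1-a_{ij})\alpha_i+\alpha_j$. We have $(\beta,\alpha_i)=d_i(2-a_{ij})\in\{2,3,4,5,6,9\}$, where $9$ occurs only in type $G_2$. So $U$ has no null relations. No $\alpha_i$ is null either, so~\eqref{eq:A} holds. Since $N$ is odd, every null $\gamma\in Q$ has $\chi(\cdot,\gamma)=1$.

It remains to find $L$-operators. Let $\mathcal A$ be the local ring of $\BC[\xi]$ at $\xi_0$, and put $q=\xi^d$. The algebra $U_{\mathcal A}$ with the same presentation over $\mathcal A$ is free. Its positive and negative parts have bases of ordered monomials $e^{\mathbf m}$ and $f^{\mathbf m}$ in Lusztig's root vectors~\cite[\S1]{DK}. By~\cite[\S8.30]{J}, over $\BC(\xi)$ we have
\[
 \Theta=\sum_{\mathbf m}\frac{c_{\mathbf m}}{\prod_\beta[m_\beta]_{q_\beta}!}\,f^{\mathbf m}\otimes e^{\mathbf m}\qquad\text{with }c_{\mathbf m}\in\mathcal A,
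\]
where $\beta$ runs over the positive roots. The Weyl module is the specialization of a graded $\mathcal A$-lattice that is stable under the divided powers of all root vectors. Absorb the factorials into the leg on which $\pi$ is evaluated. Then $(\pi\otimes\id)\Theta$ and $(\pi\otimes\id)\Theta_{21}$ have entries in $U_{\mathcal A}$, and hence so do the generic matrices $\cL^\pm$. Properties (L1)--(L4) hold over $\BC(\xi)$, hence over $\mathcal A$ by freeness, hence at $\xi=\xi_0$. Now apply Theorem~\ref{thm:split}. If $V$ is simple over $U$, Schur's lemma gives $Z=\BC$.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis of Theorem~\ref{thm:split} cannot be dropped. Take $\fg=\mathfrak{sl}_2$ and $\dim V=2$ in Theorem~\ref{thm:root}. The algebras $U$ and $U_\chi=U/(e^N,f^N)$ give the same matrix $R$, and $Z=\BC$ for both. Since $U(R)\simeq U$, the map $\Phi=p\colon U(R)\to U_\chi$ is not injective. Its kernel is generated by the central elements $e^N$ and $f^N$ of null weight, in agreement with Theorem~\ref{thm:central}.
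\end{remark}

\end{document}
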